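\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Hyp}[equation]{Hypotheses}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\yoneda}{h}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\MT}{\mathrm{Mod}\text{-}\cat T^{c}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\too}{\longrightarrow}
\newcommand{\oto}[1]{\xrightarrow{\ #1\ }}
\newcommand{\isoto}{\xrightarrow{\,\sim\,}}
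\newcommand{\SET}[2]{\big\{\,#1\,\big|\,#2\,\big\}}

\begin{document}

\title{A short proof that smashing tensor-ideals form a frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Balmer--Krause--Stevenson theorem that the smashing tensor-ideals of a rigidly-compactly generated tensor-triangulated category~$\cat T$ form a frame. Arbitrary joins and their distributivity are read off from one telescope of tensor powers. A second telescope lifts every flat idempotent of the module category~$\MT$ to~$\cat T$. Neither Brown representability nor an enhancement is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short, self-contained proof of the following theorem of Balmer, Krause and Stevenson~\cite[Thm.\,1.1]{BKS20}.

\begin{Thm}
\label{thm:frame}%
In a rigidly-compactly generated tensor-triangulated category~$\cat T$, the smashing $\otimes$-ideals form a \emph{frame} under inclusion. That is, they form a set, every family of them has a join and a meet, and
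\[
\cat R\wedge\bigvee_{i\in I}\cat S_i \ =\ \bigvee_{i\in I}(\cat R\wedge\cat S_i)
\]
for all smashing $\otimes$-ideals $\cat R$ and~$\cat S_i$.
\end{Thm}

The terminology is recalled in Section~\ref{se:idemp}. The theorem says that smashing ideals behave like the open subsets of a space. There need not be such a space, even for the derived category of a commutative ring, as Barthel and Heard~\cite{BH26} have recently shown. So it is the frame itself that one has to work with.

Here is the idea of the proof. Each $\cat S_i$ is given by a left-idempotent $e_i\to\unit$. Let $\unit\to Y$ be the cone of $\coprod_i e_i\to\unit$. We show that the homotopy colimit of
\[
\unit\too Y\too Y^{\otimes 2}\too Y^{\otimes 3}\too\cdots
\]
is the right-idempotent of~$\bigvee_i\cat S_i$. The sequence is countable however large the family is, and it is compatible with tensoring by any object. Joins and distributivity thus come together, with no separate treatment of finite and of directed families (Section~\ref{se:join}). It remains to see that smashing ideals form a set, and this holds because a phantom isomorphism is zero (Section~\ref{se:small}).

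\medbreak

In~\cite{BKS20}, Theorem~\ref{thm:frame} is deduced from a comparison of~$\cat T$ with the abelian category $\MT$ of modules over its compact objects, by means of the restricted-Yoneda functor $\yoneda(X)=\hat X=\Hom_{\cat T}(-,X)|_{\cat T^c}$. Our proof bypasses that comparison. As it is a main result in its own right~\cite[Thm.\,1.3]{BKS20}, we give a short proof of it too.

\begin{Thm}
\label{thm:lattices}%
For $\cat T$ as above, the functor~$\yoneda$ induces an isomorphism of lattices
\[
\{\textrm{right-idempotents in }\cat T\}_{/\simeq}
\ \isoto\
\{\textrm{flat right-idempotents in }\MT\}_{/\simeq}\,.
\]
The smashing $\otimes$-ideal which corresponds to a flat right-idempotent~$F$ is
\[
\SET{X\in\cat T}{F\otimes\hat X=0}.
\]
\end{Thm}

The difficulty is to find an object $f\in\cat T$ with $\hat f\cong F$. We construct~$f$ directly, by attaching compact cells in countably many steps. Each step is governed by a five-term exact sequence, which splits once it is tensored with~$F$. See Section~\ref{se:lift}.

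\medbreak

Let us compare with the existing proofs. The original one begins with a $\Tor$ computation, showing that the kernel of $\unit\to F$ is an idempotent ideal. It passes to a Serre subcategory and an idempotent ideal of morphisms, in the spirit of~\cite{Krause00,Krause05}, and obtains a localization from the theory of well generated categories~\cite{Neeman01}. Distributivity then comes from Mayer--Vietoris sequences and their filtered colimits. None of these steps is needed here.

Clausen and Scholze~\cite[Lecture~V]{CS22} and Aoki~\cite[\S\,3]{Aoki23} have a direct argument for symmetric monoidal $\infty$-categories. In Aoki's account, binary joins are pushouts, directed joins are filtered colimits, and smallness comes from the theory of accessible $\infty$-categories. These tools require an enhancement of~$\cat T$, which Theorem~\ref{thm:frame} does not assume.

Finally, the join is known to be the localizing subcategory generated by the union; see~\cite[Rem.\,5.12]{BKS20} or~\cite[\S\,3]{BS21}. One can base a quick proof on this description by quoting two substantial theorems: a set of objects generates a strictly localizing subcategory~\cite[\S\,7.2]{Krause10}, and smashing subcategories form a set~\cite{Krause00,Krause05}. Lemma~\ref{lem:telescope} and Proposition~\ref{prop:small} below replace these two theorems by elementary arguments. The classical constructions on which we draw are credited in Remark~\ref{rem:credits}.

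\section{Reminder on idempotents}
\label{se:idemp}%

Everything in this section is standard~\cite{BF11} and is the common starting point of all the above proofs. We include the verifications for completeness.

\begin{Def}
\label{def:idemp}%
A \emph{right-idempotent} in a symmetric monoidal category is a morphism $\eta:\unit\to F$ such that $F\otimes\eta$ is invertible. By symmetry, it is equivalent to ask that $\eta\otimes F$ be invertible. An object $N$ is \emph{$F$-local} if $\eta\otimes N$ is invertible. We write $F\le F'$ if $F'$ is $F$-local.
\end{Def}

\begin{Rem}
\label{rem:local}%
Every object $F\otimes M$ is $F$-local, and for $N$ an $F$-local object, composition with $\eta\otimes M$ is a bijection
\begin{equation}
\label{eq:adj}%
\Hom(F\otimes M,N)\isoto\Hom(M,N).
\end{equation}
Indeed, $(\eta\otimes N)^{-1}(F\otimes\alpha)$ is a preimage of~$\alpha$. For any preimage~$\beta$, the equation $(F\otimes\beta)(F\otimes\eta\otimes M)=F\otimes\alpha$ determines~$F\otimes\beta$, and then the equation $(\eta\otimes N)\beta=(F\otimes\beta)(\eta\otimes F\otimes M)$ determines~$\beta$.

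In particular, the equality $F\otimes\eta=\eta\otimes F$, which is part of the definition in~\cite{BKS20}, is automatic. Also, $F\le F'$ holds exactly when all $F'$-local objects are $F$-local. By~\eqref{eq:adj}, we have $F\le F'\le F$ exactly when $F$ and $F'$ are isomorphic, and the isomorphism can then be chosen under~$\unit$.
\end{Rem}

\begin{Hyp}
Throughout, $\cat T$ is a triangulated category with coproducts and with a symmetric monoidal structure which is exact and preserves coproducts in each variable. It is \emph{rigidly-compactly generated}: the subcategory $\cat T^c$ of compact objects is essentially small, it coincides with that of rigid objects, and $\cat T=\Loc(\cat T^c)$. The letters $c,x,y$ always denote compact objects.
\end{Hyp}

\begin{Rem}
Consider a distinguished triangle
\[
e\oto{\eps}\unit\oto{\eta}f\too\Sigma e.
\]
The morphism $\eta$ is a right-idempotent if and only if $e\otimes f=0$, if and only if $e\otimes\eps$ is invertible. The triangle is then called \emph{idempotent}. In that case the $f$-local objects form $\Ker(e\otimes-)$, and the localizing $\otimes$-ideal
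\[
\cat S:=\Ker(f\otimes-)=\SET{X}{\eps\otimes X\textrm{ is invertible}}
\]
is the essential image $e\otimes\cat T$ of~$e\otimes-$. For a second idempotent triangle we therefore have
\begin{equation}
\label{eq:order}%
\cat S\subseteq\cat S'\quad\iff\quad e\otimes f'=0\quad\iff\quad f\le f'.
\end{equation}
The morphism $\eps\otimes\eps':e\otimes e'\to\unit$ becomes invertible on tensoring with any object of $\cat S\cap\cat S'$, and $e\otimes e'$ is such an object. Hence $\eps\otimes\eps'$ begins an idempotent triangle, whose ideal is
\begin{equation}
\label{eq:meet}%
\cat S\cap\cat S'=(e\otimes e')\otimes\cat T.
\end{equation}
\end{Rem}

A localizing $\otimes$-ideal $\cat S$ is \emph{smashing} if $\cat T\to\cat T/\cat S$ has a coproduct-preserving right adjoint. We use the usual reformulation~\cite[\S\S\,4.9, 5.5]{Krause10}: the subcategory $\cat S^\perp=\SET{Y}{\Hom(\cat S,Y)=0}$ is closed under coproducts, and every $X$ fits in a distinguished triangle $X'\to X\to X''\to\Sigma X'$ with $X'\in\cat S$ and $X''\in\cat S^\perp$.

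\begin{Prop}[{\cite[Thm.\,3.5]{BF11}}]
\label{prop:BF}%
The assignment $f\mapsto\Ker(f\otimes-)$ is an order-isomorphism from isomorphism classes of right-idempotents in~$\cat T$ to smashing $\otimes$-ideals.
\end{Prop}

\begin{proof}
Let $\cat S=\Ker(f\otimes-)$. By~\eqref{eq:adj}, the $f$-local objects lie in~$\cat S^\perp$, so $e\otimes X\to X\to f\otimes X$ gives the required triangle. If $X\in\cat S^\perp$ then $e\otimes X\in\cat S\cap\cat S^\perp=0$. Thus $\cat S^\perp=\Ker(e\otimes-)$ is closed under coproducts and $\cat S$ is smashing.

Conversely, let $\cat S$ be smashing and take a triangle $e\to\unit\to f\to\Sigma e$ with $e\in\cat S$ and $f\in\cat S^\perp$. By rigidity, the localizing subcategory $\cat S^\perp$ is stable under tensoring with~$\cat T^c$, hence with~$\cat T$. So $f\otimes\cat S\subseteq\cat S\cap\cat S^\perp=0$. The triangle is therefore idempotent and $\cat S\subseteq\Ker(f\otimes-)=e\otimes\cat T\subseteq\cat S$. We conclude by~\eqref{eq:order}.
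\end{proof}

From now on, the triangle of a smashing ideal carries the same decorations as the ideal: $e_i\oto{\eps_i}\unit\oto{\eta_i}f_i$ for~$\cat S_i$, and so on.

\section{From a family of idempotents to its join}
\label{se:join}%

\begin{Rem}
\label{rem:hocolim}%
The \emph{telescope}, or homotopy colimit, of a sequence $Y_0\to Y_1\to\cdots$ is the cone $Y_\infty$ of $1-\mathrm{shift}:\coprod_nY_n\to\coprod_nY_n$; see~\cite[\S\,1.6]{Neeman01}. Tensoring with an object preserves telescopes. If all transition morphisms are zero then $1-\mathrm{shift}=1$, so $Y_\infty=0$. If they are all invertible then $1-\mathrm{shift}$ is a split monomorphism with complement~$Y_0$, so $Y_0\to Y_\infty$ is invertible.
\end{Rem}

\begin{Lem}[Telescope Lemma]
\label{lem:telescope}%
Let $\{\cat S_i\}_{i\in I}$ be a set of smashing $\otimes$-ideals. There is an idempotent triangle $e\to\unit\to f\to\Sigma e$ such that, for every $Z\in\cat T$,
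\[
e\otimes Z=0\quad\iff\quad e_i\otimes Z=0\textrm{ for all }i\in I.
\]
\end{Lem}

\begin{proof}
Let $u:\unit\to Y$ be the cone of $(\eps_i)_i:\coprod_ie_i\to\unit$. Let $f$ be the telescope of
\[
\unit\oto{u}Y\oto{u\otimes Y}Y^{\otimes2}\oto{u\otimes Y^{\otimes2}}Y^{\otimes3}\too\cdots
\]
and complete the canonical morphism $\eta:\unit\to f$ to a triangle $e\to\unit\to f\to\Sigma e$. Remark~\ref{rem:hocolim} gives two facts.
\begin{enumerate}[\rm(a)]
\item
We have $e_i\otimes f=0$ for all~$i$. Indeed, $u\eps_i=0$ and $e_i\otimes\eps_i$ is invertible, so $e_i\otimes u=0$. Thus $e_i\otimes f$ is a telescope of zero morphisms.
\item
If $e_i\otimes Z=0$ for all~$i$ then $e\otimes Z=0$. Indeed, $Z\otimes u$ is then invertible, so $Z\otimes f$ is a telescope of isomorphisms and $Z\otimes\eta$ is invertible.
\end{enumerate}
By~(a) we may take $Z=f$ in~(b), so $e\otimes f=0$ and the triangle is idempotent. Fact~(a) also says that $e_i\cong e_i\otimes e$, which gives the converse of~(b).
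\end{proof}

\begin{Thm}
\label{thm:distribute}%
Every set $\{\cat S_i\}_{i\in I}$ of smashing $\otimes$-ideals has a join~$\cat S$. For every smashing $\otimes$-ideal~$\cat S'$, the ideal $\cat S\cap\cat S'$ is the join of the~$\cat S_i\cap\cat S'$.
\end{Thm}

\begin{proof}
Let $\cat S=e\otimes\cat T$ with $e$ as in Lemma~\ref{lem:telescope}. For any smashing $\otimes$-ideals $\cat S'$ and~$\cat S''$, that lemma together with~\eqref{eq:order} and~\eqref{eq:meet} gives
\begin{align*}
\cat S\cap\cat S'\subseteq\cat S''
&\iff e\otimes e'\otimes f''=0\\
&\iff e_i\otimes e'\otimes f''=0\textrm{ for all }i\\
&\iff \cat S_i\cap\cat S'\subseteq\cat S''\textrm{ for all }i.
\end{align*}
This says that $\cat S\cap\cat S'=\bigvee_i(\cat S_i\cap\cat S')$. The case $\cat S'=\cat T$ says that $\cat S=\bigvee_i\cat S_i$.
\end{proof}

\begin{Rem}
Compact generation and rigidity entered only through Proposition~\ref{prop:BF}. Read as a statement about idempotent triangles, Theorem~\ref{thm:distribute} holds in every tensor-triangulated category with coproducts that are preserved by the tensor.
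\end{Rem}

\section{Smallness of the lattice of smashing ideals}
\label{se:small}%

We need one well-known property of compact objects; compare~\cite[\S\,2]{Krause00}.

\begin{Lem}
\label{lem:colim}%
Let $X,Y\in\cat T$ and $c\in\cat T^c$. The category of morphisms $x\to X$ with $x$ compact is filtered, and the canonical map
\[
\colim_{x\to X}\ \Hom(c,x\otimes Y)\too\Hom(c,X\otimes Y)
\]
is bijective.
\end{Lem}

\begin{proof}
The indexing category has finite coproducts, and two parallel morphisms $a,b$ in it are coequalized by passing to the cone of~$a-b$. So it is filtered. Both sides are therefore homological, coproduct-preserving functors of~$Y$, and we may assume that $Y$ is compact. By rigidity the map then reads $\colim_{x\to X}\Hom(d,x)\to\Hom(d,X)$ with $d=c\otimes Y^\vee$ compact. Its inverse sends $a:d\to X$ to the class of~$1_d$ at the index~$a$.
\end{proof}

A morphism $\varphi:X\to X'$ is \emph{phantom} if $\varphi a=0$ for every $a:x\to X$ with $x$ compact. By the lemma, every $c\to X\otimes Y$ factors through some~$a\otimes Y$. Hence if $\varphi$ is phantom, so is~$\varphi\otimes Y$.

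\begin{Prop}
\label{prop:small}%
For a smashing $\otimes$-ideal $\cat S$, let $I(\cat S)$ be the set of morphisms $b:x\to\unit$ with $\eta b=0$, where $x$ runs over a fixed skeleton of~$\cat T^c$. If $I(\cat S)\subseteq I(\cat S')$ then $\cat S\subseteq\cat S'$. In particular, the smashing $\otimes$-ideals form a set.
\end{Prop}

\begin{proof}
For every $a:x\to e$ we have $\eps a\in I(\cat S)\subseteq I(\cat S')$, so $\eta'\eps:e\to f'$ is phantom. Put $Z=e\otimes f'$. The composite
\[
e\otimes Z\oto{\eps\otimes Z}Z\oto{\eta'\otimes Z}f'\otimes Z
\]
is again phantom. But both arrows are invertible, since $f\otimes Z=0=e'\otimes Z$. So $\Hom(\cat T^c,Z)=0$, that is, $Z=0$. By~\eqref{eq:order}, this means $\cat S\subseteq\cat S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
By Proposition~\ref{prop:small} and Theorem~\ref{thm:distribute}, the smashing $\otimes$-ideals form a partially ordered set with all joins. It then has all meets, the meet of a family being the join of its lower bounds. Binary meets are intersections by~\eqref{eq:meet}, and they distribute over joins by Theorem~\ref{thm:distribute}.
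\end{proof}

\section{From flat idempotents to smashing ideals}
\label{se:lift}%

We turn to Theorem~\ref{thm:lattices}. The basic facts about $\cat A:=\MT$ are gathered in Appendix~\ref{app:MT}. Fix a right-idempotent $\eta:\unit\to F$ in~$\cat A$ which is \emph{flat}, meaning that $F\otimes-$ is exact.

\begin{Rem}
\label{rem:proj}%
Let $\cat A_F\subseteq\cat A$ be the full subcategory of $F$-local modules. By flatness it is closed under kernels and cokernels, so it is abelian and its inclusion is exact. It follows from~\eqref{eq:adj} that $F\otimes-$ sends projectives of~$\cat A$ to projectives of~$\cat A_F$. Thus $F\otimes\hat P$ is projective in~$\cat A_F$ whenever $P$ is a coproduct of compact objects. In particular, so is $F\otimes F\cong F\otimes\unit$. The suspension $\Sigma=\yoneda(\Sigma\unit)\otimes-$ commutes with~$F\otimes-$ and restricts to an auto-equivalence of~$\cat A_F$.
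\end{Rem}

\begin{Def}
An \emph{approximation} of~$F$ is an object $Y\in\cat T$ together with an epimorphism $p:\hat Y\to F$, such that $F\otimes\hat Y$ is projective in~$\cat A_F$.
\end{Def}

\begin{Lem}[Splitting Lemma]
\label{lem:split}%
For every approximation $(Y,p)$ there are an approximation $(Y',p')$ and a morphism $t:Y\to Y'$ with $p'\,\hat t=p$ and $\ker\hat t=\ker p$.
\end{Lem}

\begin{proof}
Choose a coproduct of compacts~$P$ and a morphism $g:P\to Y$ such that the image of~$\hat g$ is~$\ker p$. Let $t:Y\to Y'$ be the cone of~$g$. Then $\hat t=j\,p$ for a monomorphism $j:F\to\hat Y'$, and we have an exact sequence
\[
0\too F\oto{j}\hat Y'\too\Sigma\hat P\too\Sigma\hat Y\too\Sigma F\too0.
\]
Tensoring with~$F$ gives an exact sequence in~$\cat A_F$:
\[
0\to F\otimes F\xrightarrow{F\otimes j}F\otimes\hat Y'\to\Sigma(F\otimes\hat P)\to\Sigma(F\otimes\hat Y)\to\Sigma(F\otimes F)\to0.
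\]
All terms other than $F\otimes\hat Y'$ are projective in~$\cat A_F$, by Remark~\ref{rem:proj} and the assumption on~$Y$. So the sequence splits, starting from the right. Hence $F\otimes\hat Y'$ is projective too, and $F\otimes j$ has a retraction~$r$. Put
\[
p':=(\eta\otimes F)^{-1}\circ r\circ(\eta\otimes\hat Y')\ :\ \hat Y'\too F.
\]
Since $(\eta\otimes\hat Y')\,j=(F\otimes j)(\eta\otimes F)$, we get $p'j=1_F$. Thus $p'$ is an epimorphism and $p'\,\hat t=p$.
\end{proof}

\begin{Thm}
\label{thm:lift}%
There is an object $f\in\cat T$ with $\hat f\cong F$.
\end{Thm}

\begin{proof}
Any epimorphism $p_0:\hat Y_0\to F$, with $Y_0$ a coproduct of compacts, is an approximation. Iterating Lemma~\ref{lem:split} gives a sequence $Y_0\to Y_1\to\cdots$ and compatible epimorphisms $p_n:\hat Y_n\to F$ such that $\ker p_n$ maps to zero in~$\hat Y_{n+1}$. The induced morphism $\colim_n\hat Y_n\to F$ is therefore an isomorphism. Take for $f$ the telescope of the~$Y_n$, which satisfies $\hat f\cong\colim_n\hat Y_n$.
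\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
The functor $\yoneda$ is monoidal, takes flat values and reflects isomorphisms (Appendix~\ref{app:MT}). So for every morphism $\theta:\unit\to f$ and every object~$X$ in~$\cat T$,
\[
\theta\otimes X\textrm{ is invertible}\quad\iff\quad\hat\theta\otimes\hat X\textrm{ is invertible}.
\]
Taking $X=f$, we see that $\theta$ is a right-idempotent if and only if $\hat\theta$ is a flat right-idempotent. Taking for $X$ a second right-idempotent, we see that $\yoneda$ preserves and reflects the order.

Given a flat right-idempotent $\eta:\unit\to F$, Theorem~\ref{thm:lift} lets us assume that $F=\hat f$. By Yoneda's Lemma, $\eta=\hat\theta$ for some $\theta:\unit\to f$, which is then a right-idempotent. So our map is surjective. It is thus an isomorphism of ordered sets, hence of lattices. Finally $F\otimes\hat X\cong\yoneda(f\otimes X)$ vanishes exactly when $X$ belongs to the smashing ideal $\Ker(f\otimes-)$.
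\end{proof}

Combining the two theorems, we recover~\cite[Thm.\,5.5]{BKS20}.

\begin{Cor}
The isomorphism classes of flat right-idempotents in~$\MT$ form a frame, isomorphic to that of smashing $\otimes$-ideals of~$\cat T$. In particular, the latter depends only on the tensor category~$\cat T^c$.
\qed
\end{Cor}

\begin{Rem}
The Idempotence Lemma~\cite[Lem.\,3.1]{BKS20}, on which the original proof rests, is now a consequence. The kernel $I$ of $\unit\to F=\hat f$ is the image of~$\hat\eps$. The epimorphism $\hat e\otimes\hat e\cong\hat e\to I$ factors through the multiplication $I\otimes I\to I$, which is therefore an epimorphism.
\end{Rem}

\begin{Rem}
\label{rem:credits}%
The constructions used above have classical ancestors. Killing a family of objects by a countable telescope is the method of Miller~\cite{Miller92} and Rickard~\cite{Rickard97} for finite localizations, and telescopes of tensor powers serve that purpose in~\cite[\S\,3]{MNN17}. In those settings the objects to be killed are compact or rigid. The point of Lemma~\ref{lem:telescope} is that idempotence of the~$e_i$ does the same job. The computation in Theorem~\ref{thm:distribute} is the familiar one for Bousfield classes~\cite{HP99,IK13}, applied to left-idempotents.

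That a smashing subcategory is determined by the morphisms between compact objects which it annihilates is due to Krause~\cite{Krause00,Krause05}, and the ideal $I(\cat S)$ plays a central role in~\cite{BKS20}. Our argument for Proposition~\ref{prop:small} is akin to the proofs of Ohkawa's theorem~\cite{Ohkawa89,IK13}.

The tower in Theorem~\ref{thm:lift} is an instance of the Postnikov method for realizing modules, as in Benson--Krause--Schwede~\cite[App.\,A]{BeKrSc04}. In general that method meets an obstruction at each stage. What we add is that, for a flat idempotent, all of them vanish for the reason given in Lemma~\ref{lem:split}.
\end{Rem}

\appendix
\section{Modules over the compact objects}
\label{app:MT}%

This appendix is needed only for Theorem~\ref{thm:lattices}. Its content is known~\cite[App.\,A]{BKS20}, and we derive what we use from Lemma~\ref{lem:colim}.

\begin{Rem}
The category $\cat A=\MT$ consists of the additive functors from $(\cat T^c)^{\mathrm{op}}$ to abelian groups. Limits and colimits are computed objectwise. The functor $\yoneda:\cat T\to\cat A$ is homological and preserves coproducts. It detects zero objects, because $\cat T^c$ generates, and so it reflects isomorphisms. It sends the telescope of a sequence~$Y_n$ to $\colim_n\hat Y_n$, because $1-\mathrm{shift}$ is a monomorphism on $\coprod_n\hat Y_n$ with that cokernel.

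If $P$ is a coproduct of compact objects, Yoneda's Lemma shows that $\hat P$ is projective and that $\Hom_{\cat T}(P,X)\cong\Hom_{\cat A}(\hat P,\hat X)$ for all~$X\in\cat T$. Every module is a quotient of such a~$\hat P$.

The tensor on~$\cat A$ is Day convolution~\cite{Day70}: the symmetric monoidal structure which preserves colimits in each variable and makes the Yoneda embedding $\cat T^c\to\cat A$ symmetric monoidal.
\end{Rem}

\begin{Prop}
The functor $\yoneda:\cat T\to\cat A$ is symmetric monoidal, and $\hat X$ is flat for every $X\in\cat T$.
\end{Prop}

\begin{proof}
Lemma~\ref{lem:colim} with $Y=\unit$ writes $\hat X$ as the filtered colimit $\colim_{x\to X}\hat x$. Two more applications of that lemma give natural isomorphisms
\[
\hat X\otimes\hat Y\ \cong\ \colim_{x\to X}\ \colim_{y\to Y}\ \yoneda(x\otimes y)\ \cong\ \colim_{x\to X}\ \yoneda(x\otimes Y)\ \cong\ \yoneda(X\otimes Y).
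\]
The coherence conditions can be checked on the terms of these colimits, where they hold. Each $\hat x$ is rigid, so $\hat x\otimes-$ has adjoints on both sides and is exact. Hence $\hat X\otimes-$ is exact, as a filtered colimit of exact functors.
\end{proof}

In particular, $\Sigma:=\yoneda(\Sigma\unit)\otimes-$ is an auto-equivalence of~$\cat A$, with inverse $\yoneda(\Sigma^{-1}\unit)\otimes-$, and $\Sigma\hat X\cong\yoneda(\Sigma X)$ naturally in~$X$.

\end{document}
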